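\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\qed}{\hfill $\Box$\par\medskip}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cL}{\mathcal L}
\title{The height of ternary reciprocal cyclotomic polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\def\thefootnote{}
\footnote{{\it Mathematics Subject Classification}. 11B83, 11C08, 11K38}}

\begin{abstract}
\noindent Let $\Psi_n(x)=(x^n-1)/\Phi_n(x)$, and let $h$ be the largest absolute value of a coefficient of $\Psi_{pqr}(x)$, where $p<q<r$ are odd primes. Moree found the triples with $h=p-1$. We find the triples with $h=m$ for every $m>p/2$. In particular, $h\le (p-1)/2$ unless $q\equiv r\pmod p$. For arbitrary triples we give a formula for $h$ with error $O(\log(2p/h))$, and a sum over continued fraction convergents that equals $h$ up to absolute constant factors.
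\end{abstract}

\section{Introduction}
The $n$th cyclotomic polynomial and the $n$th reciprocal (or inverse) cyclotomic polynomial will be written as
$$\Phi_n(x)=\sum_k a_n(k)x^k,\qquad \Psi_n(x)=\frac{x^n-1}{\Phi_n(x)}=\sum_k c_n(k)x^k.$$
The {\it height} of a polynomial is the largest absolute value of its coefficients. If $n$ has at most two odd prime factors, then $\Psi_n(x)$ has height 1. From now on $n=pqr$ with $p<q<r$ odd primes, and $h$ is the height of $\Psi_{pqr}(x)$.

Moree \cite{Moree} showed that $h\le p-1$, with equality iff
\begin{equation}\label{moree}
q\equiv r\equiv\pm1\pmod p\quad\text{and}\quad r<\frac{p-1}{p-2}(q-1).
\end{equation}
Bzd\c{e}ga \cite{Bz} computed $h$ when $r$ is a positive integral combination of $p$ and $q$. For $r<2q$, say, this covers one of the $p-1$ possible classes of $r$ modulo $p$.

Our aim is to describe $h$ with no hypothesis on the three primes. Theorem \ref{top} extends (\ref{moree}) from the value $p-1$ to every value above $p/2$. Theorem \ref{asym} gives $h$ up to an error $O(\log(2p/h))$. This error is bounded when $h$ is of order $p$ and is always $O(\log p)$. Theorem \ref{order} gives $h$ up to absolute constant factors, however small $h$ is. We do not obtain an exact formula for every triple, and the triples with $h=1$ remain unclassified.

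\section{Some preliminaries}
All implied constants are absolute. We write $\|x\|$ for the distance from $x$ to $\Z$, and put
$$\psi(x)=\{x\}-\tfrac12,\qquad \psi_2(x)=\int_0^x\psi(y)\,dy=\tfrac12(\{x\}^2-\{x\}).$$
The function $\psi_2$ is even, takes values in $[-\frac18,0]$ and has Lipschitz constant $\frac12$. Let $0<p'<q$ and $0<q'<p$ be the integers with $pp'+qq'=pq+1$. Put
$$\varphi=(p-1)(q-1),\qquad K=\varphi-(q-p+1)r,\qquad N=\lfloor \varphi/r\rfloor+1,$$
$$\beta_p=q'/p,\qquad \beta_q=p'/q,\qquad \alpha_p=-r\beta_p,\qquad \alpha_q=-r\beta_q.$$
Note that $N\le p-1$, and that $K<0$ if $q>2p$.

By Popoviciu's formula \cite[Chapter 1]{BR}, the number of non-negative integer solutions of $xp+yq=k$ is
\begin{equation}\label{pop}
\rho(k)=\frac{k}{pq}-\psi(k\beta_p)-\psi(k\beta_q)\qquad (k\ge -1).
\end{equation}
(For $k=-1$ both sides vanish.) Since
$\Phi_{pq}(x)=\frac{(1-x)(1-x^{pq})}{(1-x^p)(1-x^q)}$, we have $a_{pq}(k)=\rho(k)-\rho(k-1)$ for $0\le k<pq$. Let $d(k)$ be the number of non-negative integer solutions of $xp+yq+zr=k$, and put $g(k)=\sum_{i\ge0}a_{pq}(k-ir)$. Then
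\begin{equation}\label{gd}
g(k)=d(k)-d(k-1)\qquad (k<pq).
\end{equation}
The following reduction is implicit in \cite{Bz,Moree}.

\begin{Lem}\label{red}
The height $h$ is the largest of the numbers $|g(k)|$ with $0\le k\le\varphi$ and $|g(k)-g(K-k)|$ with $0\le k\le K$. Moreover, $|g(k)|\le h$ for all $k\in\Z$.
\end{Lem}
{\it Proof}. We have $\Psi_{pqr}(x)=(x^{qr}-1)f(x)$, where
$$f(x)=\Phi_{pq}(x)(1+x^r+\dots+x^{(p-1)r})=\sum_k e(k)x^k$$
is self-reciprocal of degree $K+qr<2pr$. Now $e(k)=g(k)$ for $k<pr$, and $g(k)=g(k-r)$ for $k>\varphi$. So every non-zero value of $e$ or $g$ equals $g(k)$ for some $0\le k\le\varphi$. For these $k$ we have $c_{pqr}(k)=-g(k)$. Finally, $c_{pqr}(k+qr)=e(k)-e(K-k)$ for all $k\in\Z$. This is $g(k)-g(K-k)$ if $0\le k\le K$, and otherwise one of the two terms is zero. \qed

In particular, we recover the known fact that $h=1$ if $r>\varphi$.

\subsection{Sums along the orbit of a rotation}
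Let $\alpha$ be a real number with $\ell\alpha\notin\Z$ for $1\le\ell\le N$, such as $\alpha_p$ or $\alpha_q$. Write $\|\alpha\|=[0;a_1,a_2,\dots]$, where the last partial quotient, if there is one, exceeds 1. Let $1=\ell_0<\ell_1<\cdots$ be the denominators of the convergents. Define $s$ by $\ell_s\le N<\ell_{s+1}$, and put $\cL(\alpha)=\{\ell_0,\dots,\ell_s\}$. Let $\eta_m$ be $\ell_m\alpha$ minus the nearest integer, and $\delta_m=|\eta_m|$. With $\ell_{-1}=0$ and $\delta_{-1}=1$, the following facts are standard \cite{Kh} for $0\le m\le s$:
$$\ell_{m+1}=a_{m+1}\ell_m+\ell_{m-1}\ge 2\ell_{m-1},\qquad
\delta_{m-1}=a_{m+1}\delta_m+\delta_{m+1}\ge2\delta_{m+1},$$
$$\frac1{2\ell_{m+1}}\le\delta_m\le\frac1{\ell_{m+1}},\qquad
\|\ell\alpha\|\ge\delta_m\quad(0<\ell<\ell_{m+1}).$$
We also use Legendre's criterion, that a reduced fraction $c/\ell$ with $|\alpha-c/\ell|<1/(2\ell^2)$ is a convergent, and the identity
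\begin{equation}\label{dist}
\sum_{j=0}^{\ell-1}\psi(x+j/\ell)=\psi(\ell x).
\end{equation}
Estimates like the next one go back to Hardy and Littlewood \cite{HL} and Ostrowski \cite{Os}; see also Pinner \cite{Pi}. The proof follows Ostrowski's method.

\begin{Lem}\label{ost}
Let $x$ be real. For $0\le m\le s$ we have $\sum_{i=0}^{\ell_m-1}\psi(x+i\alpha)=O(1)$. For $1\le t\le N$ we have
$$\sum_{i=0}^{t-1}\psi(x+i\alpha)=\sum_{m=0}^s\frac{\psi_2(\ell_mx+t\eta_m)-\psi_2(\ell_mx)}{\ell_m\eta_m}+O(s+1).$$
\end{Lem}
{\it Proof}. Write $\ell=\ell_m$, $\eta=\eta_m$ and $\alpha=(c+\eta)/\ell$, with $c$ coprime to $\ell$. We first show that for real $y$ and integers $0\le b\le a_{m+1}$,
\begin{equation}\label{block}
\sum_{i=0}^{b\ell-1}\psi(y+i\alpha)=\frac{\psi_2(\ell y+b\ell\eta)-\psi_2(\ell y)}{\ell\eta}+O(1).
\end{equation}
The case $b=1$ gives the first assertion. Put $f_j(\tau)=\psi(y+jc/\ell+\tau\eta)$ for $0\le j<\ell$. The left side of (\ref{block}) is $\sum_j\sum_{u=0}^{b-1}f_j(u+j/\ell)$. By (\ref{dist}) the main term is $\sum_j\int_0^bf_j$. The difference is at most the sum of the variations of the $f_j$ on $[0,b]$. A jump occurs only when $\ell y+\ell\tau\eta\in\Z$, and then for just one $j$. As $b\ell|\eta|\le1$, the variations add up to at most 3. This proves (\ref{block}).

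Now write $t=\sum_{m=0}^sb_m\ell_m$ greedily, so that $0\le b_m\le a_{m+1}$ and $\sum_{j<m}b_j\ell_j<\ell_m$. Put $t_m=\sum_{j>m}b_j\ell_j$. To the terms with $t_m\le i<t_m+b_m\ell_m$ apply (\ref{block}) with $y=x+t_m\alpha$. Since
$$\|t_m\alpha\|\le\sum_{m<j\le s}(\delta_{j-1}-\delta_{j+1})\le2\delta_m,$$
we have $\ell y\equiv\ell x+O(\ell|\eta|)$ modulo 1. Also
$$\ell y+b_m\ell\eta\equiv\ell x+(t_m+b_m\ell)\eta=\ell x+t\eta+O(\ell|\eta|).$$
So these terms contribute the $m$th summand of the lemma, up to $O(1)$. \qed

\section{The exceptions to Beiter's bound}
Beiter \cite{Be} conjectured that $\Phi_{pqr}(x)$ has height at most $(p+1)/2$. Gallot and Moree \cite{GM} disproved this for every $p\ge11$ and proposed the bound $2p/3$, which is proved in \cite{JM}. By (\ref{moree}) both bounds fail for the reciprocal polynomials when $p\ge5$. The triples satisfying (\ref{moree}) are counted in \cite{LM}. The next theorem lists all triples for which either bound fails.

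\begin{Thm}\label{top}
Let $w$ be the least positive integer with $wq\equiv\pm1\pmod p$, and let $m>p/2$ be an integer. Then $h\ge m$ iff
$$q\equiv r\pmod p,\qquad w\le p-m\qquad\text{and}\qquad (m-1)(r-q)<wq-1.$$
\end{Thm}
\begin{cor}
If $h>p/2$, then $h=\min\big\{p-w,\lceil (wq-1)/(r-q)\rceil\big\}$.
\end{cor}
The case $m=p-1$ is Moree's theorem. Theorem \ref{top} has two ingredients. One is Bzd\c{e}ga's formula \cite[Theorem 1]{Bz}: if $r=ip+jq\le\varphi$ with positive integers $i,j$, then
\begin{equation}\label{bz}
h=\max\Big\{\min\Big\{\Big\lceil\frac{p'}i\Big\rceil,\Big\lceil\frac{q'}j\Big\rceil\Big\},\
\min\Big\{\Big\lceil\frac{q-p'}i\Big\rceil,\Big\lceil\frac{p-q'}j\Big\rceil\Big\}\Big\}.
\end{equation}
The other is the following new bound.

\begin{Thm}\label{half}
If $q\not\equiv r\pmod p$, then $h\le(p-1)/2$. For every $p$, equality holds for infinitely many such pairs $(q,r)$.
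\end{Thm}
It comes from counting lattice points in a triangle.

\begin{Lem}\label{lat}
Let $t,u,\sigma$ be integers with $t\not\equiv0,1\pmod p$ and $-2\le\sigma\le p-1$. Let $\nu$ be the number of pairs of integers $y,z\ge0$ with $y+z\le\sigma$ and $y+tz\equiv u\pmod p$. Then $\nu\le\sigma/2+1$.
\end{Lem}
{\it Proof}. This is trivial for $\sigma<0$.

\noindent{\tt First case}: $0\le\sigma\le(p-3)/2$. We may assume that $\nu\ge2$. If the points are collinear, they form an arithmetic progression, with difference $(y_1,z_1)$ say. If one of $y_1$, $z_1$, $y_1+z_1$ were zero, then $p$ would divide all three, which is impossible. By parity they are not all $\pm1$, so one of them has absolute value at least 2. As $y$, $z$ and $y+z$ lie in $[0,\sigma]$, we get $2(\nu-1)\le\sigma$.

If the points are not collinear, triangulate their convex hull using all of them as vertices. There are at least $\nu-2$ triangles. Each has area at least $p/2$, since the points lie in a coset of a lattice of determinant $p$. Hence $\sigma^2\ge(\nu-2)p\ge p\ge2\sigma+3$. As $p\ne9$, this forces $\sigma\ge4$. Then $\nu-2\le\sigma^2/(2\sigma+3)<(\sigma-1)/2$, and so $2\nu\le\sigma+2$.

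\noindent{\tt Second case}: $\sigma>(p-3)/2$. The congruence has $p$ solutions in $[0,p-1]^2$. On these, each of $y$, $z$ and $y+z$ runs through all residues modulo $p$. So the numbers $y+z$ add up to $p(p-1)$, and their least residues to $p(p-1)/2$. It follows that exactly $(p-1)/2$ solutions have $y+z\ge p$.

Let $\nu'$ be the number of solutions with $y+z>p+\sigma$. The first case, applied to the points $(p-1-y,p-1-z)$, gives $\nu'\le(p-3-\sigma)/2+1$. Exactly $\sigma+1$ solutions have $y+z\in[0,\sigma]\cup[p,p+\sigma]$. Therefore
$\nu=\sigma+1-\frac{p-1}2+\nu'\le\frac\sigma2+1$. \qed

\noindent{\it Proof of Theorem} \ref{half}. Let $0\le k\le\varphi$. A solution counted by $d(k)$ is determined by $(y,z)$, and satisfies $y+z\le k/q$ and $y+rq'z\equiv kq'\pmod p$. So $0\le d(k)\le k/(2q)+1$ by Lemma \ref{lat}. By (\ref{gd}),
$$|g(k)|\le\frac k{2q}+1<\frac{p+1}2.$$
Since $K\le\varphi-3r<(p-4)q$, for $0\le k\le K$ we also get
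$$|g(k)-g(K-k)|\le\frac K{2q}+2<\frac p2.$$
Lemma \ref{red} now gives $h\le(p-1)/2$.

For $p=3$ equality always holds. For $p\ge5$ take a large prime $q\equiv-1\pmod p$, so that $q'=p-1$ and $p'=(q+1)/p$. By the prime number theorem for arithmetic progressions there is a prime $r=ip+2q$ with $0<i\le p'/p$. Then (\ref{bz}) gives $h=(p-1)/2$. \qed

\noindent{\it Proof of Theorem} \ref{top}. By Theorem \ref{half} we may assume that $r=ip+q$. We may also assume that $r\le\varphi$, since both sides of the equivalence imply this. Indeed, $h=1$ if $r>\varphi$. On the other side, as $w\le m-1$, the last condition gives $r<2q$, and $r<2q-1$ if $p=3$.

By (\ref{bz}) we have $h\ge m$ iff
\begin{align*}
&q'\ge m\ \text{ and }\ (m-1)(r-q)<pp'=(p-q')q+1,\quad\text{or}\\
&p-q'\ge m\ \text{ and }\ (m-1)(r-q)<p(q-p')=q'q-1.
\end{align*}
Here $w=\min\{q',p-q'\}<m$. If $w=q'$, only the second line can hold, and it is the stated condition. If $w=p-q'$, only the first can hold. Both $(m-1)(r-q)$ and $wq+1$ are then multiples of $p$, so $wq+1$ may be replaced by $wq-1$. \qed

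\section{The height up to a logarithmic error}
Formula (\ref{bz}) expresses $h$ in terms of one linear relation between the primes. In general several relations contribute.

By a {\it relation} we mean a primitive vector $v=(v_p,v_q,v_r)\in\Z^3$, taken up to sign, with $pv_p+qv_q+rv_r=0$. Put $V_p=pv_p$, $V_q=qv_q$, $V_r=rv_r$, and let $M=M(v)$ be the largest of their absolute values. If a coordinate vanishes, then $M\ge pq$. Otherwise the relation reads
$$A+B=M,\qquad A=|V_P|\le B=|V_Q|,\qquad M=|V_R|,$$
for an ordering $P,Q,R$ of the three primes. We call $P$ the {\it type} of $v$. We call $v$ {\it short} if
$$M\le\varphi\qquad\text{and}\qquad 4AM\le n.$$
We shall see that there are $O(\log p)$ short relations, and that they can be read off from the continued fractions of $\alpha_p$ and $\alpha_q$.

Let $v$ be short. Then $R\nmid A$, since $A<PR$. So we can define $\theta=\theta_v=\omega/R$ by $0<\omega<R$ and $\omega Q\equiv A/P\pmod R$. For real $x$ and $k$ put
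$$\Delta(x)=\min\big\{(1-\theta)\{x\},\ \theta(1-\{x\})\big\},$$
$$W_v(x,k)=\frac nM\left(\frac{\Delta(x-kA/n)-\Delta(x)}A+\frac{\Delta(x+kB/n)-\Delta(x)}B\right).$$
These functions are continuous and piecewise linear. With sums over the short relations and maxima over real variables, put
\begin{align*}
H_1&=\max_{|k|\le\varphi}\sum_vW_v(0,k),\\
H_2&=\max_{0\le k\le K}\sum_v\max_x\big(W_v(x,k)-W_v(K\theta_v-x,K-k)\big).
\end{align*}
If $K<0$ we put $H_2=0$.

\begin{Thm}\label{asym}
For all odd primes $p<q<r$ we have
$$h=\max\{H_1,H_2\}+O\Big(\log\frac{2p}h\Big).$$
If $q>2p$, the main term is $H_1$.
\end{Thm}
The proof also shows how the bounds $p-1$ and $(p-1)/2$ continue through the other classes of $r/q$ modulo $p$.

\begin{cor}\label{class}
Let $j,\ell$ be coprime non-zero integers and $\mu=\max\{|j|,|\ell|\}$. If $\ell r\equiv jq\pmod p$, then
$$h\le p/\mu+O(\mu).$$
If $1\le\ell\le j\le p-2$, then $h\ge p/\mu-O(\log2\mu)$ for infinitely many such pairs $(q,r)$.
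\end{cor}
We shall write $g(k)$ as $\sum_vW_v(k\theta_v,k)$ plus a small error. We then show that the phases $k\theta_v$ can be prescribed independently, at the cost of a small change in $k$.

\subsection{Short relations}
We attach a relation with $v_r=\ell$ to each $\ell\in\cL(\alpha_p)$, by putting $v_q=p\eta$, where $\eta$ is $\ell\alpha_p$ minus the nearest integer. Then $p\mid qv_q+r\ell$, which determines $v_p$. The vector is primitive, because a common divisor $e>1$ would give $\|(\ell/e)\alpha_p\|<\|\ell\alpha_p\|$. In the same way we attach to each $\ell\in\cL(\alpha_q)$ a relation with $v_r=\ell$ and $v_p=q\eta$, where $\eta$ now refers to $\ell\alpha_q$. Call the resulting sets $\mathcal V_p$ and $\mathcal V_q$. Their members have no zero coordinate, since $0<\ell<p$.

Conversely, for a relation with $1\le v_r\le N$ we have
\begin{equation}\label{leg}
|V_qV_r|<n/2\ \Rightarrow\ v\in\mathcal V_p,\qquad |V_pV_r|<n/2\ \Rightarrow\ v\in\mathcal V_q.
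\end{equation}
To see the first implication, note that $c=v_r\alpha_p-v_q/p$ is an integer with $|\alpha_p-c/v_r|<1/(2v_r^2)$. A common divisor of $c$ and $v_r$ divides $v_q$. Being less than $p$, it also divides $v_p$. So $c/v_r$ is reduced and Legendre's criterion applies. The second implication is proved likewise.

A short relation has $1\le|v_r|\le N$ and $|V_r|\min\{|V_p|,|V_q|\}\le AM\le n/4$. It therefore belongs to $\mathcal V_p\cup\mathcal V_q$.

Let $v_*$ be a relation with $M_*=M(v_*)$ minimal. The points $(V_p,V_q)$ arising from all integer solutions form a lattice of determinant $n$. So $M_*\le2\sqrt n$ by Minkowski's theorem. Theorem \ref{asym} and the upper bound in Corollary \ref{class} are trivial if $r>\varphi$, as then $h=1$ and no relation is short. For the rest of this section we assume that $r\le\varphi$. Then $M_*\ge r$, and we put $L=\log(2M_*/r)$.

\begin{Lem}\label{geo}
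Let $v$ and $v'$ be distinct relations, with $M\le M'$.\\
{\rm 1)} We have $2MM'\ge n$.\\
{\rm 2)} If both are short and of the same type, then $AM'\ge3n/4$ and $M'\ge3M$.\\
{\rm 3)} For $Y>0$, the sum of $1/M(v)$ over the short $v$ with $M(v)\ge Y$ is $O(1/Y)$.\\
{\rm 4)} The sets $\cL(\alpha_p)$ and $\cL(\alpha_q)$ have $O(L)$ elements. Hence there are $O(L)$ short relations.
\end{Lem}
{\it Proof}. The cross product $v\times v'$ is a non-zero integer multiple of $(p,q,r)$. So for any two of the primes, $S$ and $T$ say,
\begin{equation}\label{det}
|V_SV'_T-V_TV'_S|\ge n.
\end{equation}
This gives part 1. In part 2 it gives $n\le AM'+MA'\le AM'+n/4$, whence $AM'\ge3n/4\ge3AM$. Part 3 follows from part 2, as there are three types.

For part 4, let $v\ne v_*$ be attached to $\ell\in\cL(\alpha_p)$. Then $|V_r|=\ell r$ and $|V_q|\le pq/\ell$, so (\ref{det}) yields $n\le M_*(\ell r+pq/\ell)$. Thus either $\ell\le2M_*/r$, or $pq/(2M_*)\le\ell\le N\le2pq/r$. Since $\ell_{m+2}\ge2\ell_m$, each range contains $O(L)$ denominators. The same argument works for $\alpha_q$. \qed

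\begin{Lem}\label{wave}
Let $v$ be short. Then
$$\max_xW_v(x,k)=W_v(0,k),\qquad \min_xW_v(x,k)=-W_v(0,-k),$$
and $0\le W_v(0,k)\le|k|/M$. Furthermore,
\begin{equation}\label{lip}
|W_v(x,k)-W_v(x',k')|\ll\frac n{AM}\|x-x'\|+\frac{|k-k'|}M.
\end{equation}
\end{Lem}
{\it Proof}. The function $\Delta$ has slope $1-\theta$ on $(0,\theta)$ and slope $-\theta$ on $(\theta,1)$. This gives (\ref{lip}). It also shows that $W_v(x,k)$ is non-increasing in $x$ on $[0,\theta]$ and non-decreasing on $[\theta,1]$. From $\Delta(\theta+y)=\Delta(\theta)-\Delta(-y)$ we get $W_v(\theta,k)=-W_v(0,-k)$. Finally, $0\le\Delta(y)\le(1-\theta)y$ and $0\le\Delta(-y)\le\theta y$ for $y\ge0$, which gives the bounds for $W_v(0,k)$. \qed

\begin{Lem}\label{exp}
For integers $0\le k\le\varphi$ we have
$$g(k)=\sum_{v\ \mathrm{short}}W_v(k\theta_v,k)+O(L).$$
If $v$ is short, $k\in\Z$, and $t$ is a multiple of a prime $S\in\{p,q,r\}$, then
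\begin{equation}\label{shift}
|W_v((k+t)\theta_v,k+t)-W_v(k\theta_v,k)|\ll|t|/|V_S|.
\end{equation}
\end{Lem}
{\it Proof}. Let $v$ be any relation with non-zero coordinates. Put $\gamma_p=-v_r\beta_p$ and define $\gamma_q,\gamma_r$ by
$$\gamma_q-\gamma_p=V_r/n,\qquad\gamma_r-\gamma_q=V_p/n,\qquad\gamma_p-\gamma_r=V_q/n.$$
Then $\gamma_q=v_r\beta_q-v_r$, and both $pr\gamma_r$ and $qr\gamma_r$ are integers. So $S\gamma_S\in\Z$ for each of the three primes $S$. Put
$$U_v(k)=\frac n{V_qV_r}\psi_2(k\gamma_p)+\frac n{V_pV_r}\psi_2(k\gamma_q)+\frac n{V_pV_q}\psi_2(k\gamma_r).$$
This does not depend on the sign of $v$. The three coefficients add up to zero. Hence, for any ordering $S,T,T'$ of the primes,
\begin{equation}\label{U}
U_v(k)=\frac{n\big(\psi_2(k\gamma_T)-\psi_2(k\gamma_S)\big)}{V_SV_{T'}}
+\frac{n\big(\psi_2(k\gamma_{T'})-\psi_2(k\gamma_S)\big)}{V_SV_T}.
\end{equation}
Since $|\gamma_T-\gamma_S|=|V_{T'}|/n$, we read off that
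\begin{equation}\label{Ushift}
|U_v(k+t)-U_v(k)|\le|t|/|V_S|\qquad\text{if }S\mid t.
\end{equation}
Taking $S=R$ we also find $|U_v(k)|\le\min\{|k|/M,\,n/(4AM)\}$. So $|U_v(k)|\le1$ if $|k|\le\varphi$ and $v$ is not short.

Let $0\le k\le\varphi$ and $\tau=\lfloor k/r\rfloor+1\le N$. Summing (\ref{pop}) gives
$$d(k)=\frac{k^2}{2n}-\sum_{i=0}^{\tau-1}\psi(k\beta_p+i\alpha_p)-\sum_{i=0}^{\tau-1}\psi(k\beta_q+i\alpha_q)+O(1).$$
Apply Lemma \ref{ost} to both sums. If $v$ is attached to $\ell\in\cL(\alpha_p)$, then
$$\frac1{\ell\eta}=\frac n{V_qV_r},\qquad \ell k\beta_p=-k\gamma_p,\qquad \ell k\beta_p+\tau\eta=-k\gamma_r+O(|\eta|).$$
So $\ell$ contributes to $d(k)$, up to $O(1)$, the first term of (\ref{U}) with $(S,T,T')=(r,p,q)$. If $v$ is attached to $\ell\in\cL(\alpha_q)$, then $1/(\ell\eta)=n/(V_pV_r)$. The two arguments are now $k\gamma_q$ and $k\gamma_r+O(|\eta|)$ modulo 1, so we obtain the second term. If $v$ lies in only one of $\mathcal V_p$ and $\mathcal V_q$, the missing term is $O(1)$ by (\ref{leg}). Discarding the relations that are not short, and using part 4 of Lemma \ref{geo}, we arrive at
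$$d(k)=\frac{k^2}{2n}+\sum_{v\ \mathrm{short}}U_v(k)+O(L).$$
This is trivially true for $k=-1$ as well.

Now let $v$ be short. For a suitable sign of $v$ we have
\begin{equation}\label{gam}
\gamma_Q=\gamma_R-A/n,\qquad\gamma_P=\gamma_R+B/n.
\end{equation}
As $Q\gamma_Q\in\Z$, it follows that $\gamma_R\equiv\theta\pmod1$. By (\ref{U}) with $S=R$, we have $U_v(k)=u(k\theta,k)$ for $k\in\Z$, where
$$u(x,k)=\frac nM\left(\frac{\psi_2(x)-\psi_2(x-kA/n)}A+\frac{\psi_2(x)-\psi_2(x+kB/n)}B\right).$$
Differentiation shows that $\psi_2(x)-\psi_2(x-\theta)+\Delta(x)$ is constant. So $u(x,k)-u(x-\theta,k)=W_v(x,k)$. Since $|u(x,k)-u(x,k-1)|\le1/M$, we get
$$U_v(k)-U_v(k-1)=W_v(k\theta,k)+O(1/M).$$
The two assertions now follow from (\ref{gd}) and (\ref{Ushift}). \qed

\subsection{Choosing the phases}
\begin{Lem}\label{free}
Let $X=\varphi$ and $Z_v=\varepsilon W_v$, with $\varepsilon=\pm1$ fixed. Alternatively, let $X=K\ge0$ and $Z_v(x,k)=W_v(x,k)-W_v(K\theta_v-x,K-k)$. In either case, summing over the short relations,
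$$\max_{k\in[0,X]\cap\Z}\ \sum_vZ_v(k\theta_v,k)=\max_{k\in[0,X]}\ \sum_v\max_xZ_v(x,k)+O(L).$$
\end{Lem}
{\it Proof}. The maximum on the left is at most the one on the right, so we need only a lower bound for it. The functions $Z_v$ inherit (\ref{lip}) and (\ref{shift}), and $|Z_v(x,k)|\le X/M(v)$ for $0\le k\le X$.

We may assume that there is a short relation. List the short relations as $v_0,\dots,v_J$ with $M_0\le\dots\le M_J$, and index their data accordingly. By Lemma \ref{geo} there is an absolute constant $C$ with
$$M_0+\sum_{i\ge1}2n/M_i\le CM_0.$$
Also $\sum_iM_0/M_i\ll1$. So if $X\le CM_0$, both maxima are $O(1)$. Otherwise, by (\ref{lip}), there are real numbers $k^*\in[0,X-CM_0]$ and $x_0,\dots,x_J$ such that $\sum_iZ_i(x_i,k^*)$ is within $O(1)$ of the maximum on the right.

We construct integers $k^*\le k_0\le\dots\le k_J\le k^*+CM_0$ with
\begin{equation}\label{phase}
\|k_i\theta_i-x_i\|\le A_iM_i/n.
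\end{equation}
The fraction $\theta_0$ has denominator $R_0$, and $1/R_0\le A_0M_0/n$. So $k_0$ can be found in $[k^*,k^*+R_0)$, where $R_0\le M_0$. Let $i\ge1$. By (\ref{gam}) we have $P_i\theta_i\equiv-P_iB_i/n\pmod1$, and $0<P_iB_i/n\le A_iM_i/n$. Hence (\ref{phase}) holds for some $k_i=k_{i-1}+t_i$, where $t_i$ is a multiple of $P_i$ with $0\le t_i\le n/B_i\le2n/M_i$.

Put $z_i(k)=Z_i(k\theta_i,k)$. By (\ref{lip}) and (\ref{phase}) we have $z_i(k_i)=Z_i(x_i,k^*)+O(1)$. It remains to check that the later steps do not spoil this. For $v_i$, the number $|V_S|$ equals $A_i$ if $S=P_i$, and is at least $M_i/2$ otherwise. Thus (\ref{shift}) gives
$$|z_i(k_J)-z_i(k_i)|\ll\frac n{A_i}\sum_{\substack{j>i\\P_j=P_i}}\frac1{M_j}+\frac n{M_i}\sum_{j>i}\frac1{M_j}.$$
By Lemma \ref{geo} we have $M_j\ge3n/(4A_i)$ in the first sum and $M_j\ge n/(2M_i)$ in the second. By part 3 of that lemma the right side is $O(1)$. Now sum over the $O(L)$ values of $i$. \qed

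\noindent{\it Proof of Theorem} \ref{asym}. By Lemmas \ref{wave}, \ref{exp} and \ref{free}, the maximum of $|g(k)|$ on $[0,\varphi]$ is $H_1+O(L)$. The difference $g(k)-g(K-k)$ changes sign under $k\mapsto K-k$. So if $K\ge0$, the same lemmas show that its largest absolute value on $[0,K]$ is $H_2+O(L)$. By Lemma \ref{red},
\begin{equation}\label{hL}
h=\max\{H_1,H_2\}+O(L).
\end{equation}
Both $H_1$ and $H_2$ are at most $\sum_v\varphi/M(v)$. Every $v\ne v_*$ has $M(v)\ge n/(2M_*)$. Using part 3 of Lemma \ref{geo}, and then $M_*\le2\sqrt n$, we obtain
\begin{equation}\label{hM}
h\le\frac{\varphi}{M_*}+O\Big(\frac{M_*}r\Big)\ll\frac{pq}{M_*}.
\end{equation}
Hence $M_*/r\ll p/h$. As $h<p$, it follows that $L\ll\log(2p/h)$. \qed

\noindent{\it Proof of Corollary} \ref{class}. The relation $v=((jq-\ell r)/p,-j,\ell)$ satisfies $\mu q\le M(v)\le2\mu r$. If $v=v_*$, the upper bound follows from the first inequality in (\ref{hM}). Otherwise $M_*\ge n/(2M(v))\ge pq/(4\mu)$, and (\ref{hM}) gives $h\ll\mu$.

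For the lower bound, choose primes $q\equiv\ell$ and $r\equiv j\pmod p$ tending to infinity, with $r/q$ tending to $j/\ell$ from above. The prime number theorem for arithmetic progressions allows this. Eventually $v$ is short, with $(P,Q,R)=(p,q,r)$ and
$$A=\ell r-jq=o(r),\qquad B=jq,\qquad M=\ell r,\qquad\theta=\frac{r-j}{pr}<\frac1p.$$
Eventually also $\varphi A/n\le\theta$. As all terms in $H_1$ are non-negative,
$$H_1\ge W_v(0,-\varphi)\ge\frac n{MA}\Delta\Big(\frac{\varphi A}n\Big)=(1-\theta)\frac\varphi M\ge\frac pj-O(1).$$
Since $L\le\log2\ell$, the claim follows from (\ref{hL}). \qed

\section{The order of magnitude of the height}
Theorem \ref{asym} says little when $h=O(\log p)$. The next result applies in that range too, and involves no maximisation. For $\alpha$ as in Section 2.1 and real $\beta$, put
$$E(\alpha,\beta)=\sum_{\ell\in\cL(\alpha)}\frac1\ell\min\Big\{N,\frac{\|\ell\beta\|}{\|\ell\alpha\|}\Big\}.$$

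\begin{Thm}\label{order}
For all odd primes $p<q<r$ we have, with absolute implied constants,
$$h\asymp1+E(\alpha_p,\beta_p)+E(\alpha_q,\beta_q).$$
\end{Thm}
\begin{cor}\label{mean}
Fix $p$. For all sufficiently large $x$, the mean of $h$ over the primes $q,r$ with $p<q<r\le x$ is $\asymp(\log p)^2$.
\end{cor}
For the proof put
$$S_t(x;\alpha,\beta)=\sum_{i=0}^{t-1}\big(\psi(x+i\alpha-\beta)-\psi(x+i\alpha)\big),$$
and let $D(\alpha,\beta)$ be the supremum of $|S_t(x;\alpha,\beta)|$ over real $x$ and $1\le t\le N$. If $0\le\beta<1$, then $S_t$ is the number of $0\le i<t$ with $\{x+i\alpha\}<\beta$, minus $t\beta$. The function $D$ is even and of period 1 in each variable, and it is subadditive in $\beta$. Theorem \ref{order} follows from the next two lemmas.

\begin{Lem}
We have $h\asymp1+D(\alpha_p,\beta_p)+D(\alpha_q,\beta_q)$.
\end{Lem}
{\it Proof}. Let $\tilde a$ have period $pq$ and agree with $a_{pq}$ on $[0,pq)$. By (\ref{pop}), for all $k\in\Z$,
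$$\sum_{i=0}^{t-1}\tilde a(k-ir)=S_t(k\beta_p;\alpha_p,\beta_p)+S_t(k\beta_q;\alpha_q,\beta_q)+\frac t{pq}.$$
For $0\le k\le\varphi$ and $t=\lfloor k/r\rfloor+1$ the left side is $g(k)$. With Lemma \ref{red} this gives the upper bound.

Now let $k$ be arbitrary and $t\le N$. Since $(t-1)r<pq$, the least residues of the $k-ir$ modulo $pq$ form at most two progressions of difference $r$. The sum over each is a difference of two values of $g$. So the left side is at most $4h$ in absolute value.

Keep $k$ fixed modulo $p$ and average over its classes modulo $q$. The second term on the right has mean zero, so $|S_t(k\beta_p;\alpha_p,\beta_p)|\le4h+1$. As $S_t(x;\alpha_p,\beta_p)$ is constant on each interval $[i/p,(i+1)/p)$, we get $D(\alpha_p,\beta_p)\le4h+1$. The same argument applies with $p$ and $q$ interchanged. \qed

Local discrepancies such as $S_t$ have been much studied, see e.g.\ Kesten \cite{Ke} and Ro\c{c}adas and Schoissengeier \cite{RS}. We need an estimate that is uniform in all parameters. The upper bound below rests on the classical idea of cutting an interval into intervals of bounded remainder. The lower bound uses a Riesz product, as in Sidon's theorem on lacunary series \cite{Zy}.

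\begin{Lem}
We have $E(\alpha,\beta)\ll D(\alpha,\beta)\ll1+E(\alpha,\beta)$.
\end{Lem}
{\it Proof}. Let $E_m$ be the term of $E(\alpha,\beta)$ with $\ell=\ell_m$. Let $\epsilon_m$ be $\ell_m\beta$ minus a nearest integer, so that $\epsilon_{-1}=0$. For $m<s$ we have $|\epsilon_m|/\delta_m\le\ell_{m+1}\le N$, and hence
\begin{equation}\label{Em}
E_m=\frac{|\epsilon_m|}{\ell_m\delta_m}\ge a_{m+1}|\epsilon_m|\qquad(0\le m<s).
\end{equation}
{\tt Upper bound}. The numbers $b_m=\epsilon_{m+1}-a_{m+1}\epsilon_m-\epsilon_{m-1}$ are integers. By (\ref{Em}), $\sum_{m<s}|b_m|\le3\sum_{m<s}E_m+1$. Summing the identities
$$b_m\delta_m=(\epsilon_{m+1}\delta_m+\epsilon_m\delta_{m+1})-(\epsilon_m\delta_{m-1}+\epsilon_{m-1}\delta_m)$$
over $0\le m<s$, we obtain
$$\beta\equiv\epsilon_0=\epsilon_s\delta_{s-1}+\epsilon_{s-1}\delta_s-\sum_{m<s}b_m\delta_m\pmod1.$$
By subadditivity it suffices to treat the pieces separately.

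The sum $S_t(x;\alpha,\ell_m\alpha)$ telescopes to a difference of two sums of $\psi$ over $\ell_m$ consecutive points of the orbit. So $D(\alpha,\delta_m)=O(1)$ by Lemma \ref{ost}. Any $N$ consecutive points of the orbit are $\delta_s$-separated, so $D(\alpha,\xi)\le1$ for $|\xi|\le\delta_s$. This deals with $\epsilon_{s-1}\delta_s$. By subadditivity it also gives
$$D(\alpha,\epsilon_s\delta_{s-1})\le1+\frac{|\epsilon_s|\delta_{s-1}}{\delta_s}\le1+\frac{|\epsilon_s|}{\ell_s\delta_s}.$$
Any $\ell_s$ consecutive points are $\delta_{s-1}$-separated, so the same quantity is at most $1+N/\ell_s$. Hence it is at most $1+E_s$, and the upper bound follows.

\noindent{\tt Lower bound}. By (\ref{dist}) we have $\sum_{j=0}^{\ell-1}S_t(x+j/\ell;\alpha,\beta)=S_t(\ell x;\ell\alpha,\ell\beta)$. So $\ell_sD(\alpha,\beta)\ge D(\delta_s,|\epsilon_s|)$. For $t=\min\{N,\lceil|\epsilon_s|/\delta_s\rceil\}$ we have $S_t(0;\delta_s,|\epsilon_s|)=t(1-|\epsilon_s|)\ge t/2$. Thus $D(\alpha,\beta)\ge E_s/2$.

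It remains to bound $\Sigma=\sum_{m\in\mathcal M}E_m$, where $\mathcal M$ consists of the indices $0\le m<s$ in one class modulo 19. The Fourier coefficients of $x\mapsto S_t(x;\alpha,\beta)$ satisfy $\widehat S_t(0)=0$ and, for $k\alpha\notin\Z$,
$$|\widehat S_t(k)|=\frac{|\sin\pi k\beta|}{\pi|k|}\cdot\frac{|\sin\pi tk\alpha|}{|\sin\pi k\alpha|}\le\frac{\|k\beta\|}{2|k|\,\|k\alpha\|}.$$
In particular $|\widehat S_t(\ell_m)|\ge2\pi^{-2}E_m\sin^2(\pi t\delta_m)$ for $m<s$. As $\delta_m\ge1/(2N)$, we have $\sum_{t=1}^N\cos2\pi t\delta_m\le1/(4\delta_m)\le N/2$. So the mean of $\sin^2(\pi t\delta_m)$ over $1\le t\le N$ is at least $1/4$. We can therefore fix $t\le N$ with
$$\sum_{m\in\mathcal M}|\widehat S_t(\ell_m)|\ge\Sigma/20.$$

If $u<u'$ lie in $\mathcal M$ and $u'-u=19e$, then $\ell_{u'}\ge2^{9e}\ell_{u+1}$ and $\delta_{u'}\le2^{-9e}\delta_u$. In particular the non-negative function
$$F(x)=\prod_{m\in\mathcal M}\big(1+\cos(2\pi\ell_mx+\lambda_m)\big)$$
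has integral 1 over $[0,1]$. Expand the product in $\int_0^1S_tF$, and choose the real numbers $\lambda_m$ so that the single cosines contribute $\sum_{m\in\mathcal M}|\widehat S_t(\ell_m)|$.

A set $I\subseteq\mathcal M$ with least element $u$ and greatest element $u'=u+19e>u$ gives $2^{|I|}$ exponentials. Their coefficients have modulus $2^{-|I|}$, and their frequencies are $k=\sum_{m\in I}\pm\ell_m$. These satisfy
$$|k|\ge\frac{\ell_{u'}}2,\qquad\|k\alpha\|\ge\frac{\delta_u}2\ge\frac1{4\ell_{u+1}},\qquad\|k\beta\|\le\sum_{m\in I}E_m,$$
the last by (\ref{Em}). So $I$ contributes at most $4\cdot2^{-9e}\sum_{m\in I}E_m$ in absolute value. For given $e$, an index $m$ lies in at most $(e+1)2^{e-1}$ such sets. Since $\sum_{e\ge1}2(e+1)2^{-8e}<1/60$, we conclude that
$D(\alpha,\beta)\ge\int_0^1S_tF\ge\Sigma/20-\Sigma/60=\Sigma/30$. \qed

\noindent{\it Proof of Corollary} \ref{mean}. Let $t$ be the least residue of $rq'$ modulo $p$. By the prime number theorem for arithmetic progressions, $q'$, $t$ and $q/r$ become independent as $x\to\infty$. The first two become uniform on $\{1,\dots,p-1\}$, and the third on $(0,1)$.

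Modulo 1 we have $\alpha_p\equiv-t/p$ and $\alpha_q\equiv t/p-r/(pq)$. Now $E(\alpha,\beta)$ is at most the continuous function $f(\alpha)=\sum_{\ell<p}\ell^{-1}\min\{p,\|\ell\alpha\|^{-1}\}$. For every real $\xi$, the mean of $f(t/p+\xi)$ over $t$ is $O(\log^2p)$. This gives the upper bound.

For the lower bound, restrict to $r<2q$, so that $N\ge p/4$. Let $j,\ell<\sqrt{p/2}$ be coprime positive integers. For the one value of $t$ with $\ell t\equiv j\pmod p$, we have $\ell\in\cL(\alpha_p)$ by (\ref{leg}). The corresponding term of $E(\alpha_p,\beta_p)$ is at least $p\|\ell\beta_p\|/(2j\ell)$. The mean of $\|\ell\beta_p\|$ over $q'$ is at least $1/4$. So the mean of $h$ is $\gg\sum1/(j\ell)\gg\log^2p$. \qed

\begin{thebibliography}{99}
\bibitem{BR} M. Beck and S. Robins, {\it Computing the continuous discretely}, Springer, New York, 2007.
\bibitem{Be} M. Beiter, Magnitude of the coefficients of the cyclotomic polynomial $F_{pqr}$, II, {\it Duke Math. J.} {\bf 38} (1971), 591--594.
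\bibitem{Bz} B. Bzd\c{e}ga, On a certain family of inverse ternary cyclotomic polynomials, {\it J. Number Theory} {\bf 141} (2014), 1--12; arXiv:1308.2067.
\bibitem{GM} Y. Gallot and P. Moree, Ternary cyclotomic polynomials having a large coefficient, {\it J. Reine Angew. Math.} {\bf 632} (2009), 105--125.
\bibitem{HL} G. H. Hardy and J. E. Littlewood, Some problems of Diophantine approximation: the lattice-points of a right-angled triangle (second memoir), {\it Abh. Math. Sem. Univ. Hamburg} {\bf 1} (1922), 212--249.
\bibitem{JM} B. Juran, P. Moree, A. Riekert, D. Schmitz and J. V\"ollmecke, A proof of the corrected Sister Beiter cyclotomic coefficient conjecture inspired by Zhao and Zhang, arXiv:2304.09250.
\bibitem{Ke} H. Kesten, On a conjecture of Erd\H{o}s and Sz\"usz related to uniform distribution mod 1, {\it Acta Arith.} {\bf 12} (1966), 193--212.
\bibitem{Kh} A. Ya. Khinchin, {\it Continued fractions}, Dover, New York, 1997.
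\bibitem{LM} F. Luca, P. Moree, R. Osburn, S. Saad Eddin and A. Sedunova, Constrained ternary integers, arXiv:1710.08403.
\bibitem{Moree} P. Moree, Reciprocal cyclotomic polynomials, arXiv:0709.1570; published as Inverse cyclotomic polynomials, {\it J. Number Theory} {\bf 129} (2009), 667--680.
\bibitem{Os} A. Ostrowski, Bemerkungen zur Theorie der Diophantischen Approximationen, {\it Abh. Math. Sem. Univ. Hamburg} {\bf 1} (1922), 77--98.
\bibitem{Pi} C. G. Pinner, On sums of fractional parts $\{n\alpha+\gamma\}$, {\it J. Number Theory} {\bf 65} (1997), 48--73.
\bibitem{RS} L. Ro\c{c}adas and J. Schoissengeier, On the local discrepancy of $(n\alpha)$-sequences, {\it J. Number Theory} {\bf 131} (2011), 1492--1497.
\bibitem{Zy} A. Zygmund, {\it Trigonometric series}, Vol. I, Cambridge University Press, 1959.
\end{thebibliography}
\end{document}
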